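# Growth and shape of the coherent forward scattering peak in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the coherent forward scattering peak of a matter wave grows in an unbounded, weakly disordered plane. Before the Heisenberg time, its contrast is a universal function of a single scaled time, which we compute through four loops. The growth is inverse logarithmic, and the linear regime proposed earlier does not exist. We also derive the line shape through two loops, and the wings of the forward and backward peaks at all times, including the localized regime. The height of the forward peak is tied to the width of the backscattering peak by a relation with no adjustable parameter.

## I. Introduction

Interference between multiply scattered waves slows diffusion and can stop it altogether. With ultracold atoms this can be followed in momentum space. A wave launched with momentum $\mathbf k_0$ in a random potential is redistributed over a ring within a few transport times $\tau_B$, and a coherent backscattering (CBS) peak forms at $-\mathbf k_0$. A coherent forward scattering (CFS) peak then rises much more slowly at $+\mathbf k_0$ [1]. Its contrast is the spectral form factor [2,3], known exactly for wires [4,5] and studied numerically at the three-dimensional transition [6].

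The two-dimensional (2D) problem was treated by Ghosh, Cherroret, Grémaud, Miniatura and Delande [3]. For a system larger than the localization length $\xi$, they distinguished three stages:

- The contrast is first a constant of order $1/(k_0\ell_B)$, with $\ell_B$ the transport mean free path.
- It then grows as $t/\tau_H$ in an "ergodic" window $\xi^2/D_B\ll t\ll\tau_H$. Here $D_B$ is the Boltzmann diffusion constant, $\nu$ the density of states, and $\tau_H=2\pi\nu\xi^2$.
- It finally saturates.

The linear law rests on a qualitative argument [1], and the width of the peak was studied numerically. Later treatments of the early stage remain at one loop, for both the height [7] and the shape [8]. For level correlations, Kravtsov and Lerner obtained the first weak-localization correction [9], and Chalker, Lerner and Smith gave an approximate relation to the return probability [10]. These works suggest using a running conductance, but do not give a controlled CFS law over the whole interval up to $\tau_H$.

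In this paper we derive such a law. With $\tau=4\pi^2\nu\xi^2$, where $\xi$ is normalized as in Eq. (17), the contrast for $\tau_B\ll t\ll\tau$ is

$$
C(t)=\int_0^\infty\! du\,\Big(\frac{t}{u\tau}\Big)^{u}\,\frac{\sin\pi u}{\pi u}+\frac{21\,\zeta(3)}{4\,w^4}+O(w^{-5}),\qquad w=W(\tau/t). \tag{1}
$$

$W$ is the Lambert function, defined by $We^W=x$. To leading order, $C\simeq1/\ln(\tau/t)$. We also resolve the peak in momentum, in Eqs. (21) and (25).

We work in the nonlinear $\sigma$-model, as Ref. [3] does, and use its loop expansion and renormalization group (RG). The results are therefore controlled field-theoretic asymptotics, not theorems about a Schrödinger operator. Section II sets up the expansion, and Sec. III tests it against exact solutions. Section IV treats the unbounded plane, Sec. V turns to measurements, and Sec. VI concludes.

## II. Momentum distribution of a matter wave in a 2D random potential

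### A. The two peaks

We set $\hbar=1$ and consider spinless particles with a real Hamiltonian $H$, at a fixed energy $E$. The disorder is weak: $g_0=2\pi\nu D_B=k_0\ell_B/2\gg1$. For $t\gg\tau_B$ the averaged momentum distribution is

$$
\overline n(\mathbf k,t)=\overline n_D(k)\,\big[1+C_B(\mathbf k+\mathbf k_0,t)+C_F(\mathbf k-\mathbf k_0,t)\big],
$$

where $\overline n_D$ is the isotropic background. The CFS contrast is $C(t)=C_F(0,t)$.

A tilde denotes the Laplace transform in time, with variable $s$. For offsets $q\ll1/\ell_B$, the peaks are the spatial Fourier transforms of

$$
\tilde C_F(\mathbf r,s)=\frac{\mathrm{Cov}\big[G^R(\mathbf r,\mathbf r),G^A(0,0)\big]}{2\pi\nu},\qquad
\tilde C_B(\mathbf r,s)=\frac{\overline{G^R(0,\mathbf r)\,G^A(\mathbf r,0)}}{2\pi\nu}. \tag{2}
$$

The Green's functions are taken at $z_\pm=E\pm is/2$. Equation (2) is the content of the $\sigma$-model representation in Refs. [3,4]. It neglects nonuniversal corrections of relative size $1/g_0$. These vanish in the scaling limit $g_0\to\infty$ at fixed $t/\tau$ and $q\xi$, to which the higher-order terms below refer.

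### B. Generating function

Introduce $n_+$ retarded and $n_-$ advanced replicas,

$$
\mathcal Z=\overline{\det(z_+-H)^{-n_+/2}\det(z_--H)^{-n_-/2}} .
$$

Let $f$ be the coefficient of $n_+n_-$ in $\ln\mathcal Z$, per unit volume. By the cumulant expansion, $4f$ is the covariance of the two logarithms of determinants, per unit volume. Its singular part depends only on $s$, and $\partial_{z_+}\partial_{z_-}=\partial_s^2$. Therefore

$$
\tilde C(s)=\frac{2}{\pi\nu}\,\partial_s^2f=-\partial_s\mathcal S,\qquad \mathcal S\equiv-\frac{2}{\pi\nu}\,\partial_sf . \tag{3}
$$

If $s$ depends on position, the second functional derivative gives $\tilde C_F(\mathbf q,s)$ in the same way.

At long distances, $\mathcal Z$ is described by the $\sigma$-model on $O(n_+,n_-)/O(n_+)\times O(n_-)$ [11]. Its field satisfies $Q^2=1$, and its action is

$$
\frac{\pi\nu}{8}\int\mathrm{Tr}\,\big[-D_B(\nabla Q)^2+2s\Lambda Q\big],\qquad \Lambda=\mathrm{diag}(1_{n_+},-1_{n_-}).
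$$

We use the rational parametrization by a real $n_+\times n_-$ matrix $Z$, in which $Q_{+-}=2Z(1-Z^TZ)^{-1}$. Up to a constant, the action in dimension $d$ becomes

$$
\frac1{2T}\int d^dr\,\mathrm{Tr}\Big[(1-ZZ^T)^{-1}\nabla Z\,(1-Z^TZ)^{-1}\nabla Z^T+m^2ZZ^T(1-ZZ^T)^{-1}\Big], \tag{4}
$$

with $T=1/(2\pi\nu D_B)$ and $m^2=s/D_B$. The propagator is $T\delta_{ij}\delta_{ab}/P_k$, where $P_k=k^2+m^2$.

A diagram contributes to $f$ only if it has exactly one closed row-index loop and one closed column-index loop. The Jacobian $\det(1-ZZ^T)^{-(n_++n_-)/2}$ brings an extra replica factor and drops out.

### C. Expansion to three loops

Write $\int_k=\int d^dk/(2\pi)^d$, or the normalized sum on a torus. With $G(r)$ the Fourier transform of $1/P_k$, define

$$
I_0=\int_k1,\qquad I=\int_k\frac1{P_k},\qquad J=\int_k\frac1{P_k^2},\qquad B=\int d^dr\,G(r)^4 .
$$

The Gaussian integral gives $f_1=-\frac12\int_k\ln P_k$. After cyclic symmetrization, the quartic vertex is

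$$
\frac{h}{2T}\,\mathrm{Tr}\,(Z_1Z_2^TZ_3Z_4^T),\qquad h=m^2+\tfrac12(\mathbf k_1+\mathbf k_3)^2 . \tag{5}
$$

Contracting two neighboring fields closes an index loop and costs a replica factor. Only contractions of opposite fields survive, and for these $h=m^2$. The two-loop term and the one-loop self-energy are thus

$$
f_2=-\tfrac12Tm^2I^2,\qquad \delta m^2=2m^2TI . \tag{6}
$$

The same rule gives $Q_{+-}\to2(1+TI)Z$. Combining this with $\delta m^2$, we recover the usual weak-localization result [12],

$$
\tilde C_B(\mathbf q,s)=\frac1{s+D(s)q^2},\qquad D(s)=D_B(1-2TI). \tag{7}
$$

Three kinds of diagram appear at three loops.

*(i) Two self-energy insertions.* Expanding $f_1$ to second order in $\delta m^2$ gives $T^2m^4I^2J$.

*(ii) The sextic vertex.* Six fields on a ring have four pairings that avoid neighbors, and each has one loop of either kind. All four contribute to the mass term.

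In the gradient terms, the two differentiated fields must be contracted with each other. They are neighbors except in $\mathrm{Tr}\,(ZZ^T\nabla Z\,Z^TZ\,\nabla Z^T)$, where two of the four pairings join them. The total is

$$
-\tfrac12T^2\big[4m^2I^3+2(I_0-m^2I)I^2\big]=-T^2\big(m^2I^3+I_0I^2\big).
$$

*(iii) Two quartic vertices joined by four lines.* The legs of a vertex can be grouped into pairs in three ways: by shared row index, by shared column index, or as opposite legs. Call the corresponding values of $h$ in Eq. (5) $h_r$, $h_c$ and $h_o$.

Each of the 24 contractions permutes these three groupings, and each permutation occurs four times. A single loop of each kind requires that neither $r$ nor $c$ be fixed. This leaves the transposition $(rc)$ and the two 3-cycles, so the vertex factor is $4h_o(h_o+h_r+h_c)$.

Momentum conservation gives $h_o+h_r+h_c=m^2+\frac12\sum_iP_i$. Symmetrizing over the four lines, the diagram equals

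$$
\frac{T^2}{6}\int_{k_1k_2k_3}\frac{\big(m^2+\frac12\sum_iP_i\big)^2}{P_1P_2P_3P_4}
=\frac{T^2}{6}\big(m^4B+2m^2I^3+6I_0I^2\big).
$$

Here we used that the numerators $P_1$, $P_1P_2$ and $P_1^2$ integrate to $I^3$, $I_0I^2$ and $3I_0I^2-2m^2I^3$, respectively.

The terms containing $I_0$ cancel between (ii) and (iii). We are left with

$$
f=-\frac12\int_k\ln P_k-\frac T2m^2I^2+T^2\Big(m^4I^2J-\frac23m^2I^3+\frac16m^4B\Big)+O(T^3). \tag{8}
$$

## III. CFS in a limited volume ($L\ll\xi$)

Two exactly solved geometries test Eq. (8).

In a box at times beyond the Thouless time, only $k=0$ matters. With $\tau_L=2\pi\nu L^d$, Eq. (8) becomes

$$
L^df=-\frac12\ln s-\frac1{2\tau_Ls}+\frac1{2(\tau_Ls)^2}.
$$

Equation (3) then gives $C=2x-2x^2+2x^3$ with $x=t/\tau_L$. This is the expansion of the Gaussian orthogonal form factor $2x-x\ln(1+2x)$ found in Ref. [3].

In an infinite wire, $I=1/(2m)$, $J=1/(4m^3)$ and $B=1/(32m^5)$. Then $f=-m/2-T/8-T^2/(64m)$, and

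$$
C(t)=T\sqrt{D_Bt/\pi}\,\Big(1-\frac{T^2D_Bt}{16}+\dots\Big). \tag{9}
$$

The exact result [5] has the form $e^{-x}[\mathrm I_0(x)+\mathrm I_1(x)]$, with modified Bessel functions and $x\propto1/t$. At large $x$ it behaves as $\sqrt{2/\pi x}\,[1-1/(8x)]$. The leading term fixes $x=2/(T^2D_Bt)$, and the correction then agrees with Eq. (9).

The box also shows when a linear regime can exist. In two dimensions the one-loop term is

$$
C(t)=\frac{2t}{\tau_L}\sum_{\mathbf k}e^{-Dk^2t}, \tag{10}
$$

where, once diffusion has filled the box, $D$ is the diffusion constant renormalized at the scale $L$. The contrast is linear for $L^2/D\ll t\ll\tau_L$. The ratio of these two times is the running conductance $2\pi\nu D\simeq\pi^{-1}\ln(\xi/L)$.

The window therefore closes as $L$ approaches $\xi$. It appears to stay open only if the bare value $D_B$ is used at the scale $\xi$.

## IV. CFS in a localized system ($\xi\ll L$)

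### A. Renormalization

We now take an infinite system in $d=2+\epsilon$. There $\int_k\ln P_k=2m^2I/d$, $m^2J=-\epsilon I/2$, $I\propto m^\epsilon$ and $m^2B\propto m^{3\epsilon}$. With $y=TI$, Eqs. (3) and (8) give

$$
\mathcal S=2y+2(1+\epsilon)y^2+(2+3\epsilon)\Big[\Big(\frac43+\epsilon\Big)y^3-\frac13T^3m^2B\Big]. \tag{11}
$$

The tadpole is $y=-a_0/\epsilon$, where $a_0=T\,\Gamma(1-\epsilon/2)\,m^\epsilon/[2\pi(4\pi)^{\epsilon/2}]$. The integral $B$ is finite in two dimensions. From $\int_0^\infty xK_0(x)^4dx=7\zeta(3)/8$ we get $m^2B=7\zeta(3)/(64\pi^3)$.

We use minimal subtraction, with renormalized coupling $a$. In two dimensions $a=1/(4\pi^2\nu D)$, where $D$ is the renormalized diffusion constant. Its flow with the length scale $R$ is known to four loops [13,14]:

$$
\frac{da}{d\ln R}=\beta(a)=-\epsilon a+2a^2+12\zeta(3)a^5+O(a^6). \tag{12}
$$

Neither $\nu$ nor $s$ is renormalized in the replica limit. Thus $T$ and $m^2$ are both multiplied by the same factor, equal to $(1-2a/\epsilon)^{-1}$ at the order needed. We choose $R$ to be the inverse renormalized mass. Then

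$$
a_0=a\Big(1-\frac{2a}\epsilon\Big)^{-1-\epsilon/2}=a+\frac{2+\epsilon}{\epsilon}a^2+\frac{(2+\epsilon)(4+\epsilon)}{2\epsilon^2}a^3+\dots
$$

Substituting in Eq. (11), all subleading poles cancel:

$$
\mathcal S=-\frac{2a}\epsilon-\frac{2a^2}{\epsilon^2}-\frac{8a^3}{3\epsilon^3}+\sigma(a),\qquad
\sigma(a)=-\frac7{12}\zeta(3)a^3+O(a^4). \tag{13}
$$

The poles are the first terms of $\ln(1-2a/\epsilon)$, as renormalizability requires. This is a third check of Eq. (8). Differentiating at fixed bare parameters gives

$$
\frac{d\mathcal S}{d\ln R}=\gamma(a)+\beta(a)\sigma'(a),\qquad \gamma(a)=2a+O(a^4). \tag{14}
$$

### B. The four-loop term

The term $\beta\sigma'$ is of order $a^4$, so we need $\gamma$ to that order. A symmetry relates it to a known quantity.

Take $n_+=n_-=n/2$. Differentiating $\ln\mathcal Z$ with respect to $s$ gives

$$
\frac{\langle\mathrm{Tr}\,\Lambda Q\rangle}{n}=1+\frac n2\,\mathcal S+O(n^2).
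$$

So $\gamma$ is determined by the anomalous dimension of $Q$ at first order in $n$.

Let $v$ be a null vector, $v^T\Lambda v=0$, and consider the operators $(v^T\Lambda Qv)^\lambda$. They are plane waves on the symmetric space, hence eigenfunctions of every invariant differential operator. The linearized RG acts on operators without gradients as such an operator. Their anomalous dimensions $\gamma_\lambda(a;n)$ are therefore invariant under the Weyl group [15].

The relevant component of the half-sum of positive roots is $(n-2)/2$. The reflection thus reads

$$
\lambda\ \longrightarrow\ 1-\frac n2-\lambda .
$$

The dimension vanishes at $\lambda=0$, so it also vanishes at $\lambda=1-n/2$. At $\lambda=1$ the operator is a component of $Q$. Its dimension is consequently $(n/2)\,\partial_\lambda\gamma_\lambda(a;0)|_{\lambda=1}+O(n^2)$. Since $\langle Q\rangle$ scales as $\exp(-\int\gamma_1\,d\ln R)$, we obtain

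$$
\gamma(a)=-\partial_\lambda\gamma_\lambda(a;0)\big|_{\lambda=1}.
$$

At a fixed point, this identity corresponds to the relation between level compressibility and information dimension proposed by Bogomolny and Giraud [16]. We use it along the 2D flow.

At the fixed point of Eq. (12), $\gamma_\lambda$ equals Wegner's multifractal exponent [14,17],

$$
\Delta_\lambda=\lambda(1-\lambda)\Big[\epsilon-\frac{\zeta(3)}4(\lambda^2-\lambda+1)\epsilon^4\Big]+O(\epsilon^5).
$$

Minimally subtracted anomalous dimensions do not depend on $\epsilon$. We may therefore substitute the fixed-point condition $\epsilon=2a+12\zeta(3)a^4+O(a^5)$, which yields

$$
\gamma(a)=2a+8\zeta(3)a^4+O(a^5). \tag{15}
$$

The first three orders agree with the direct calculation, Eq. (14).

### C. Height of the peak

From here on $d=2$. The scale $R$ is tied to $s$ by $R^2=D/s=1/(4\pi^2\nu sa)$. Differentiating, $-d\ln s=(2+\beta/a)\,d\ln R$. Equations (3) and (12)–(15) then give

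$$
s\tilde C(s)=\frac{\gamma+\beta\sigma'}{2+\beta/a}=\frac a{1+a}+\frac94\zeta(3)a^4+O(a^5). \tag{16}
$$

We define $\xi$ as the integration constant of Eq. (12):

$$
\ln\frac{\xi^2}{R^2}=\frac1a+3\zeta(3)a^2+O(a^3). \tag{17}
$$

Thus $\xi\sim\ell_Be^{\pi g_0}$. By one-parameter scaling, it equals the localization length up to a universal factor.

Eliminating $R$, and setting $\tau=4\pi^2\nu\xi^2$,

$$
\ln(s\tau)=\frac1a+\ln\frac1a+3\zeta(3)a^2+O(a^3).
$$

With $W=W(s\tau)$, the solution is $a=1/W+3\zeta(3)/W^4+O(W^{-5})$. Hence

$$
s\tilde C(s)=\frac1{1+W}+\frac{21\zeta(3)}{4W^4}+O(W^{-5}). \tag{18}
$$

For $t\ll\tau$ we invert along the line $\mathrm{Re}\,s=1/t$, on which $|s\tau|\gg1$ everywhere.

The first term can be inverted exactly. Put $l=\ln(s\tau)=W+\ln W$, so that $dl/(1+W)=dW/W$. Hankel's formula gives

$$
\int\frac{dl}{2\pi i}\,\frac{e^{ul}}{1+W}=\int\frac{dW}{2\pi i}\,W^{u-1}e^{uW}=\frac{u^{-u}}{\Gamma(1-u)},
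$$

and therefore

$$
\frac1{1+W(s\tau)}=\int_0^\infty du\,\frac{(us\tau)^{-u}}{\Gamma(1-u)} .
$$

The inverse Laplace transform of $s^{-1-u}$ is $t^u/\Gamma(1+u)$, and $\Gamma(1+u)\Gamma(1-u)=\pi u/\sin\pi u$. This produces the integral in Eq. (1).

For the remaining terms we use the rule for a slowly varying function $\phi$, with $\gamma_E$ Euler's constant:

$$
\frac{\phi(\ln s)}s\ \longleftrightarrow\ \phi(-\ln t-\gamma_E)+O(\phi''). \tag{19}
$$

This completes the derivation of Eq. (1).

At times not far beyond $\tau_B$, Eq. (1) gives $C\simeq1/(\pi k_0\ell_B)$, the plateau of Ref. [3]. At $t=\xi^2/D_B$ we have $\tau/t=2\pi g_0$, and the two predictions differ parametrically. The contrast is of order $1/\ln g_0$, whereas the linear law gives $1/g_0$. Nothing special happens at that time, because $C$ depends on $t/\tau$ alone.

The localized simulations of Ref. [3] were done at strong disorder, where these time scales are not well separated. They do not discriminate between the two laws.

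### D. Line shape

Let $m^2$ depend on position, and write $I(\mathbf r)=G(\mathbf r,\mathbf r)$. In the contraction of opposite fields, each of the two gradient vertices now contributes $(\nabla I/2)^2$. The two-loop functional is

$$
-\frac T2\int d^dr\,\Big[m^2I^2+\frac12(\nabla I)^2\Big].
$$

Define $\Pi(q)=\int_k1/(P_kP_{k+q})$ and $\Pi'=\partial\Pi/\partial m^2$. A perturbation $\mu_q$ of $m^2$ changes $I$ by $-\Pi\mu_q$ at first order. At second order it changes the spatial average of $I$ by $-\frac12\sum_q\Pi'|\mu_q|^2$. Adding the one-loop term, we find

$$
\tilde C_F(q,s)=\frac{2T}{D_B}\Big[\Pi+2TI\,(2\Pi+m^2\Pi')-T(2m^2+q^2)\Pi^2\Big]. \tag{20}
$$

We have $T/D_B\propto T^2$ and $m^2\propto T$. The divergent middle term is therefore exactly the change of the first term under $D_B\to D(s)$, with $D(s)$ from Eq. (7).

In two dimensions, $\Pi=p(z)/(4\pi m^2)$, where $z=q^2R^2$ and

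$$
p(z)=\int_0^1\frac{dx}{1+x(1-x)z}=\frac{4}{\sqrt{z(z+4)}}\,\mathrm{artanh}\sqrt{\frac z{z+4}} .
$$

The renormalized line shape at fixed $z$ is

$$
s\tilde C_F(q,s)=a\,p(z)-a^2\Big(1+\frac z2\Big)p(z)^2+O(a^3),\qquad z=\frac{q^2}{4\pi^2\nu sa}. \tag{21}
$$

At $q=0$ it agrees with Eq. (16). In time, its first term is $a\int_0^1dx\,e^{-x(1-x)Dq^2t}$. This is the one-loop profile of Ref. [8], now with $a$ and $D$ taken at $s\simeq1/t$.

The $q^2$ term of Eq. (21) is $-az(1+a)/6$. The product $az$ does not contain the coupling, so the curvature of the peak is

$$
-\partial_q^2C_F\big|_{q=0}=\frac{t}{12\pi^2\nu}\,\big[1+C(t)+O(C^2)\big]. \tag{22}
$$

To leading order it is independent of the disorder strength.

### E. Wings of the two peaks at arbitrary times

At large $z$ we have $p\simeq2\ln z/z$, and Eq. (21) becomes an expansion in $a\ln z$. The operator product expansion sums these logarithms. It only requires the coupling to be weak at the short distance $r\sim1/q$, so it also applies when $t\gg\tau$.

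Both correlators in Eq. (2) are bilinear in $Q$. At short distance, such a product contains two nontrivial scaling operators, one symmetric and one antisymmetric. Their one-loop dimensions are $-4a$ and $2a$ [18]. The same decomposition is used for local density-of-states correlations in Ref. [19]. The identity and the operator linear in $Q$ give terms independent of $s$, which do not contribute at $t>0$.

Write $a_r=1/\ln(\xi^2/r^2)$. Since $da/d\ln R=2a^2$, each correlator has the form

$$
c_0+c_S\,\frac{M_S(s)}{a_r^2}+c_A\,M_A(s)\,a_r . \tag{23}
$$

The coefficients $c$ do not depend on $s$. The amplitudes $M_S$ and $M_A$ contain all long-distance physics. We normalize them so that $M_S=a^2$ and $M_A=1/a$ when $s\tau\gg1$.

The coefficients can now be fixed in that weak-coupling regime. Set $a/a_r=1+Y$, so that $Y=a\ln(R^2/r^2)$. Equations (20) and (7) give

$$
\tilde C_F=\pi\nu Y^2+O(Y^3),\qquad \tilde C_B=\pi\nu Y+O(Y^3).
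$$

Matching the orders $Y^0$, $Y^1$ and $Y^2$ determines all three coefficients for each correlator. For $t>0$,

$$
C_F(r,t)=\frac{\pi\nu}3\Big[\frac{M_S(t)}{a_r^2}+2M_A(t)\,a_r\Big],\qquad
C_B(r,t)=\frac{\pi\nu}3\Big[\frac{M_S(t)}{a_r^2}-M_A(t)\,a_r\Big]. \tag{24}
$$

A slowly varying function $\Phi(\ln r^{-2})$ has the 2D Fourier transform $4\pi\Phi'(\ln q^2)/q^2$. With $a_q=1/\ln(q^2\xi^2)$, we obtain

$$
\begin{aligned}
C_F(q,t)&=\frac{8\pi^2\nu}{3q^2}\Big[\frac{M_S(t)}{a_q}-M_A(t)\,a_q^2\Big],\\
C_B(q,t)&=\frac{8\pi^2\nu}{3q^2}\Big[\frac{M_S(t)}{a_q}+\frac12M_A(t)\,a_q^2\Big].
\end{aligned} \tag{25}
$$

These expressions hold for $1/\min(\sqrt{Dt},\xi)\ll q\ll1/\ell_B$. Each coefficient has relative corrections of order $a_q$.

The $Y^3$ term was not used in the matching, so it provides a fourth check. At weak coupling, with $Y=a\ln z$, Eq. (25) gives

$$
s\tilde C_F=\frac2{3z}\big[(1+Y)-(1+Y)^{-2}\big]=\frac{2Y}{z}\,(1-Y+\dots).
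$$

This is the large-$z$ limit of the two-loop result (21).

For $t\ll\tau$, the amplitudes are $M_S(t)\simeq2C^3/t$ and $M_A(t)\simeq-1/t$. The forward wing then exceeds the backward one by $4\pi^2\nu a_q^2/(q^2t)$.

At any time, the symmetric operator dominates at large enough $q$, and the two wings merge. Their amplitude follows from Eq. (24), because $C_B(r,t)$ is the averaged density $\rho(r,t)$ spreading from a point source:

$$
C_F(q,t)\simeq C_B(q,t)\simeq\frac{8\pi\,\rho(r,t)}{\ln^2(\xi^2/r^2)}\;\frac{\ln(q^2\xi^2)}{q^2}. \tag{26}
$$

Here $r$ is any reference distance in the same short-distance range. In the localized regime $\rho$ tends to a nonzero limit. The stationary twin peaks therefore have $\ln(q\xi)/q^2$ wings, which decay more slowly than those of a Lorentzian.

## V. Experimental scenario

The scale $\tau$ is exponentially sensitive to the disorder, but it can be eliminated. The curvature of the CBS peak measures the instantaneous diffusion constant,

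$$
D(t)=-\tfrac12\,\partial_t\partial_q^2C_B\big|_{q=0},
$$

whose Laplace transform is $D(s)/s$.

Equation (7) has no finite one-loop part in our scheme, so $4\pi^2\nu D(s)=1/a+O(a)=W(s\tau)+O(1/W)$. Applying Eq. (19) to this expression and to Eq. (18) gives

$$
\frac1{C(t)}=1+4\pi^2\nu D(t)+O(C). \tag{27}
$$

Both $C(t)$ and $D(t)$ can be read from the same sequence of momentum distributions. Equations (22) and (27) can thus be tested with no fit parameter and without reaching the localization time.

A wave packet with momentum distribution $\propto e^{-(\mathbf k-\mathbf k_0)^2/\Delta k^2}$ convolves each peak with that Gaussian. To leading order in $a$, the CFS contrast is multiplied by $p(D\Delta k^2t)$, and the CBS contrast by $1/(1+D\Delta k^2t)$. A broad energy distribution requires averaging Eq. (1) over $E$, with $\tau=\tau(E)$.

## VI. Summary and concluding remarks

We have obtained the CFS peak of an unbounded, weakly disordered plane throughout the interval $\tau_B\ll t\ll\tau_H$, and its wings at all times. Table I compares the results with Ref. [3].

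**Table I.** The CFS peak for $\xi\ll L$.

| Quantity | Ref. [3] | This work |
|---|---|---|
| Height, $\tau_B\ll t\ll\xi^2/D_B$ | constant, $\propto1/(k_0\ell_B)$ | Eq. (1), four loops |
| Height, $\xi^2/D_B\ll t\ll\tau_H$ | $\propto t/\tau_H$ | Eq. (1), $\simeq1/\ln(\tau/t)$ |
| Shape, $t\ll\tau_H$ | numerical width | Eq. (21), two loops |
| Wings, all $t\gg\tau_B$ | not treated | Eqs. (25) and (26) |

The calculation was checked against the exact results for a box and a wire, the pole structure required by renormalizability, and the operator product expansion.

The height of the peak for $t\gtrsim\tau$ lies beyond this method, since the coupling is then of order one. We do not improve on the resonant-pair estimate of Ref. [3] for the final approach to saturation. The universal ratio between $\xi$ in Eq. (17) and the decay length of the eigenfunctions also remains to be determined.
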